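\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
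\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp conditions for localized convergence\\ in the Dyson and Coulomb games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona, Cerenzia and Palmer showed that the $N$--Nash systems of the Dyson and Coulomb games converge, player by player, to their master equations when tested against $\beta$--ensembles with a uniformly convex $C^2$ potential. On the line, we prove that for an arbitrary confining $C^1$ potential this convergence holds at a given rank if and only if the equilibrium density is continuous there. Supports with several components, edges and singular points are all covered. In the plane, we remove convexity and the ordering of players, and obtain convergence for all players at once. We also show that, once the singular cost exceeds its solvable value, the smallest $\epsilon_N$ for which Coulomb dynamics form a closed loop $\epsilon_N$--Nash equilibrium has order $(\log N)/N$. This disproves the expected rate $1/N$.
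\end{abstract}

\tableofcontents

\section{Introduction}

Random matrix statistics have been observed in systems that nobody coordinates, most famously by Krb\'alek and \v{S}eba \cite{KS} among the buses of Cuernavaca. Carmona, Cerenzia and Palmer \cite{CCP} proposed a game theoretic model of this phenomenon. In their \emph{Dyson game}, $N$ players on the line pay for their distance to the origin and for their reciprocal squared gaps, and Dyson Brownian motion is a Nash equilibrium. Their \emph{Coulomb game} does the same for planar Coulomb dynamics.

The main theorem of \cite{CCP} passes from the $N$--Nash system to the master equation one player at a time. The $i$th equation is integrated against a $\beta$--ensemble with potential $V$, and $N\to\infty$ with $i/N\to q$. The reciprocal squared gaps then turn into a local cost, a multiple of the squared density at the $q$th quantile. The potential is assumed to be $C^2$, uniformly convex and of polynomial growth. The master equation is therefore reached only at a special class of measures, all supported on a single interval. We know of no later improvement of this theorem or of its planar counterpart.

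We determine exactly when the limit exists. For any confining $V\in C^1$, the expected singular cost at rank $q$ has a finite limit if and only if the equilibrium density is continuous at the corresponding location. In that case every term of the Nash system converges. The condition is automatic when $V'$ is locally H\"older. As a consequence, the master equation is recovered at \emph{every} compactly supported measure whose density and Hilbert transform are continuous.

In the plane we prove convergence uniformly over the players for every confining $C^2$ potential. We also answer a question of \cite{CCP}, where Coulomb dynamics are shown to be an $\epsilon_N$--Nash equilibrium and the rate $\epsilon_N\lesssim 1/N$ is expected. The true order is $(\log N)/N$: a player can halve the singular cost, at negligible expense, by moving to the edge of the population.

The proof in \cite{CCP}, which builds on Gorin--Shkolnikov \cite{GS}, integrates by parts and produces the kernel $(V'(x)-V'(y))/(x-y)$. For $V\in C^1$ this kernel need not be integrable. We cut off the vector field at the microscopic scale, which gives a loop equation in the tradition of Johansson \cite{Jo}; see Bourgade--Huang \cite{BH} for recent uses of microscopic loop equations. The price is that we need a local law at distance $O(1/N)$ from a player of \emph{prescribed rank}, with no loss of $\log N$. The local laws of Bourgade--Erd\H{o}s--Yau \cite{BEY}, Bourgade--Mody--Pain \cite{BMP} and Peilen \cite{Pe} assume much smoother potentials, so we prove the required estimate directly.

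The idea of resampling one particle and applying weighted polynomial inequalities is taken from Ameur \cite{Am1,Am2}. It is closely related to the isotropic averaging of Lebl\'e \cite{Le} and Thoma \cite{Th1,Th2}, which goes back to an argument of Lieb. Our planar overcrowding and separation bounds, Lemmas \ref{lem:2dlevel} and \ref{lem:iso}, are variants of theirs. What we add on the line is a resampling scheme that keeps track of ranks, together with two comparison arguments that turn it into a two-sided estimate.

\subsection*{Outline}
Section \ref{sec:notation} fixes notation and Section \ref{sec:main} states the results. Section \ref{sec:poly} collects facts about equilibrium measures and weighted polynomials. Section \ref{sec:local} proves the local law, and Section \ref{sec:recover} derives from it the theorems on the Dyson game. Section \ref{sec:coulomb} treats the Coulomb game.

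\section{Notation}\label{sec:notation}

Throughout, $N$ is large, $\beta,\sigma>0$ are fixed, and
$$n:=N-1,\qquad b:=\beta/\sigma^2.$$
The dimension is $d\in\{1,2\}$. We view $\R\subset\R^2=\C$, write $\ii$ for the imaginary unit, and let $B(z,r)$ be the disc of radius $r$ about $z$. Constants $c,C>0$ never depend on $N$. An event is \emph{likely} if its complement has probability $O(N^{-K})$ for every $K$.

A potential $V\in C^1(\R^d)$ is \emph{confining} if $\liminf_{|x|\to\infty}V(x)/\log|x|>\beta$. The ensemble $\mu^N_{\beta,V}$ has density proportional to
\begin{equation}\label{ensemble}
\prod_{k<l}|x^k-x^l|^{b}\,\exp\Big\{-\frac{n}{\sigma^2}\sum_{k=1}^NV(x^k)\Big\}.
\end{equation}
On the line it is restricted to $\mc W^N=\{x^1<\dots<x^N\}$. In the plane it lives on the set $\mc D^N$ of all configurations of distinct points, with no ordering. A sample is denoted by $\X$, or by $\Z$ when we treat the plane alone. We write $d_{ik}:=|x^i-x^k|$ and
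$$A_i:=\frac1n\sum_{k:k\ne i}\frac{x^i-x^k}{d_{ik}^2},\qquad S_i:=\frac1{n^2}\sum_{k:k\ne i}\frac1{d_{ik}^2},\qquad\text{so that } |A_i|^2\le nS_i.$$

We use two standard facts.
\begin{itemize}
\item[(F1)] The functional $\int V\,d\mu-\frac\beta2\iint\log|x-y|\,d\mu\,d\mu$ has a unique minimizer $\mu=\mu_{\beta,V}$ among probability measures, with compact support $\Sigma$. The potential $u(z):=\int\log|z-y|\,\mu(dy)$ is continuous on $\C$. There is a constant such that $W:=V/\beta+\text{const}$ satisfies
$$\zeta:=W-u\ge0\ \text{ on }\R^d,\qquad \zeta=0\ \text{ on }\Sigma,$$
and these conditions characterize $\mu$ \cite[Chapter I]{ST}.
\item[(F2)] For every weak neighborhood of $\mu$, it is likely that the empirical measure of $\X$ belongs to it.
\end{itemize}
Fact (F2) follows from the large deviation principle at speed $N^2$, see \cite[Theorem 2.6.1]{AGZ} and \cite[Chapter 2]{Se}. These references have $N$ instead of $n$ in \eqref{ensemble}. On bounded configurations our density is at most $e^{CN}$ times theirs, and Lemma \ref{lem:crude} disposes of the remaining configurations.

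The density of $\mu$ is denoted by $m$. For $d=1$ and $\im z>0$ put
$$s(z):=\int\frac{\mu(dy)}{z-y},\qquad p_z(y):=-\frac1\pi\im\frac1{z-y},\qquad \tilde m(z):=\int p_z\,d\mu=-\frac1\pi\im s(z).$$
We call $m$ \emph{continuous at} $x$ if it has a finite essential limit $m(x)$ there. Equivalently, $\tilde m(z)\to m(x)$ as $z\to x$. The possible locations of a player of rank $q\in[0,1]$ form the nonempty compact set
$$\Gamma_q:=\{x\in\R:\ \mu((-\infty,x])=q,\ \zeta(x)=0\}.$$
For all but countably many $q$, this is the single quantile $\gamma^q$. If $\Gamma_q$ has several points, then $\mu$ gives no mass to its convex hull. Hence, if $m$ is continuous at every point of $\Gamma_q$, it takes a single value $m_q$ there, and $m_q>0$ forces $\Gamma_q=\{\gamma^q\}$.

\section{Statement and review of main results}\label{sec:main}

\subsection*{The Dyson Game}
Let $F^{N,i}(\x):=(x^i)^2/8+C_2S_i$ with $C_2=\beta(3\beta-4\sigma^2)/8$. By \cite[Section 4]{CCP}, the functions
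$$v^{N,i}(\x):=\frac{|x^i|^2}4-\frac\beta{2n}\sum_{k:k\ne i}\log|x^i-x^k|$$
and the constant $\lambda^N=\frac\beta4+\frac{\sigma^2}{4n}$ solve the $N$--Nash system
\begin{equation}\label{nash}
-\frac{\sigma^2}{2n}\Delta v^{N,i}+\sum_{k:k\ne i}\partial_kv^{N,k}\,\partial_kv^{N,i}+\frac12(\partial_iv^{N,i})^2=F^{N,i}-\lambda^N.
\end{equation}
Their mean field analog is $U(x,\mu)=x^2/4-\frac\beta2u(x)$. At the equilibrium measure, the master equation reads
\begin{equation}\label{master}
\mc T(x)+\frac12g(x)^2=\frac{x^2}8+\frac{\pi^2\beta^2}8m(x)^2-\frac\beta4,
\end{equation}
where
$$g(x):=\frac{x-V'(x)}2,\qquad \mc T(x):=\frac\beta2\lim_{\eta\downarrow0}\re\int\frac{g(y)\,\mu(dy)}{x+\ii\eta-y}.$$
At the points we consider, $g=\partial_xU(\cdot,\mu)$ by Lemma \ref{lem:eq}, and $\mc T(x)$ is the principal value of the transport term $\int\partial_\mu U(x,\mu)(y)\,\partial_xU(y,\mu)\,\mu(dy)$.

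\begin{thm}\label{thm:iff}
Let $\beta>\sigma^2$, let $V\in C^1(\R)$ be confining, and let $q\in[0,1]$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The density $m$ is continuous at every point of $\Gamma_q$.
\item[\rm(b)] There is $a<\infty$ such that $\E S_i\to a$ for every deterministic sequence $i=i(N)$ with $i/N\to q$.
\end{itemize}
When they hold,
$$a=\frac{\pi^2\beta}{3(\beta-\sigma^2)}\,m_q^2.$$
\end{thm}

\begin{thm}\label{thm:main}
In the setting of Theorem \ref{thm:iff}, assume {\rm(a)} and let $i/N\to q$. Let $\gamma_N$ be a point of $\Gamma_q$ nearest to $X^i$, so that $\gamma_N=\gamma^q$ whenever $\Gamma_q$ is a single point. Put
$$\Pi_q:=\frac{\pi^2\beta^2\sigma^2}{12(\beta-\sigma^2)}\,m_q^2.$$
Then, up to errors tending to zero:
\begin{enumerate}
\item the self--interaction term is $\ \E(\partial_iv^{N,i})^2=\Pi_q+\E\,g(\gamma_N)^2$;
\item the drift--interaction term is $\ \E\sum_{k:k\ne i}\partial_kv^{N,k}\partial_kv^{N,i}=\Pi_q+\E\,\mc T(\gamma_N)$;
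\item the diffusion term is $\ -\frac{\sigma^2}{2n}\E\,\Delta v^{N,i}=-2\Pi_q$;
\item the state cost is $\ \E F^{N,i}=\frac18\E\gamma_N^2+\frac{\pi^2\beta^2}8m_q^2-\frac12\Pi_q$.
\end{enumerate}
Each side of \eqref{nash} thus carries the extra contribution $-\Pi_q/2$. After cancelling it, one is left with the master equation \eqref{master} at $(\gamma_N,\mu)$, averaged over $\gamma_N$.
\end{thm}

\begin{cor}\label{cor:holder}
Let $\beta>\sigma^2$ and let $V$ be confining with $V'$ locally H\"older continuous. Then Theorem \ref{thm:main} applies to every $q\in[0,1]$, and
$$\max_{1\le i\le N}\Big|\E S_i-\frac{\pi^2\beta}{3(\beta-\sigma^2)}\,m_{i/N}^2\Big|\longrightarrow0.$$
\end{cor}

\begin{rem}
If $V$ is $C^2$ and convex, then $\zeta$ is strictly convex on each component of $\R\setminus\Sigma$, so every $\Gamma_q$ is a single point. Corollary \ref{cor:holder} therefore contains the main theorem on the Dyson game in \cite[Section 3]{CCP}. The condition $\beta>\sigma^2$ cannot be relaxed, since otherwise $\E S_i=\infty$.
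\end{rem}

\begin{rem}
Let $\mu$ be any compactly supported probability measure with $u\in C^1(\R)$. By (F1), it is the equilibrium measure of $V=\beta(u+\zeta)$, where $\zeta\ge0$ is any smooth function that vanishes exactly on $\Sigma$ and equals $x^2$ near infinity. So the master equation is recovered at every compactly supported measure with continuous density and continuous Hilbert transform. Condition (a) can fail: a density equal to $\re\log\log(\ii/x)$ near $0$ and smooth elsewhere is unbounded, yet has $u\in C^1(\R)$.
\end{rem}

\subsection*{The Coulomb Game}
Let $D(\xi,\eta)$ be the diameter of the circle through $0,\xi,\eta$, and put $\mc H\mu(z):=\int\frac{z-w}{|z-w|^2}\mu(dw)$,
$$T_i:=\frac1{n^2}\sum_{\substack{k,l\ne i\\k\ne l}}\frac2{D^2(z^i-z^k,z^i-z^l)},\qquad T(z):=\iint\frac{2\,\mu(dw)\mu(dw')}{D^2(z-w,z-w')}.$$
The state cost is now
\begin{equation}\label{2dcost}
F^{N,i}(\z):=\frac{|z^i|^2}8+\frac{\beta^2}8T_i+\Big(\frac{3\beta^2}8+\kappa\Big)S_i .
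\end{equation}
We take two identities from \cite[Section 9]{CCP}. For $\kappa=0$, the functions $v^{N,i}$ solve \eqref{nash} on $\mc D^N$, with gradients in place of derivatives and with $\lambda^N=\frac\beta4+\frac{\sigma^2}{2n}$. If $m$ is bounded, then $U(z,\mu)=|z|^2/4-\frac\beta2u(z)$ solves the Coulomb master equation
\begin{equation}\label{2dmaster}
\int\langle\partial_\mu U(z,\mu)(w),\nabla_zU(w,\mu)\rangle\,\mu(dw)+\frac12|\nabla_zU(z,\mu)|^2=\frac{|z|^2}8+\frac{\beta^2}8T(z)-\frac\beta4.
\end{equation}

\begin{thm}\label{thm:2d}
Let $\beta,\sigma>0$ and let $V\in C^2(\R^2)$ be confining. Then
$$\E\max_iS_i\le CN^{-b/(b+2)}\log N,\qquad \E\max_i\Big(|A_i-\mc H\mu(Z^i)|^2+|T_i-T(Z^i)|\Big)\longrightarrow0.$$
Let $i$ be any index, possibly depending on $\Z$, such that $Z^i\to\gamma$ in $L^2$. Then the diffusion term and the singular cost in the $i$th Nash equation tend to zero in $L^1$, and every other term converges in $L^1$ to its counterpart in \eqref{2dmaster} at $(\gamma,\mu)$.
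\end{thm}

The planar theorem of \cite{CCP} concerns the expectations of these terms, for uniformly convex $V$ and a player singled out by a linear ordering of the plane.

We turn to approximate equilibria. A feedback profile $\boldsymbol\phi$ drives the dynamics $d\Z_t=\boldsymbol\phi(\Z_t)\,dt+\sigma n^{-1/2}d\mathbf B_t$. It is \emph{admissible} if from each $\z_0\in\mc D^N$ there is a unique strong solution in $\mc D^N$, and $\E\int_0^t(\|\boldsymbol\phi\|^2+\|\Z\|^2+\sum_kS_k)\,dt'<\infty$ for all $t$. Player $1$ pays
$$J(\boldsymbol\phi\,|\,\z_0):=\limsup_{t\to\infty}\frac1t\,\E\int_0^t\Big(\frac12|\phi^1|^2+F^{N,1}\Big)(\Z_{t'})\,dt'.$$
Following \cite{CCP}, we consider only \emph{stable} deviations, for which $t^{-1}\E\,v^{N,1}(\Z_t)\to0$. Coulomb dynamics correspond to $\phi^{*k}=(\beta A_k-z^k)/2$. Let $\epsilon_N(\z_0)$ be the supremum of $J(\boldsymbol\phi^*|\z_0)-J(\boldsymbol\phi|\z_0)$ over admissible stable deviations of player $1$. By symmetry, the choice of player is immaterial.

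\begin{thm}\label{thm:gap}
Let $\kappa>0$ in \eqref{2dcost}. For $V(z)=|z|^2/2$ we have $\E S_1\sim(\log N)/(\beta N)$. For every $\epsilon>0$, all large $N$, and almost every $\z_0\in\mc D^N$,
$$\Big(\frac12-\epsilon\Big)\frac\kappa\beta\,\frac{\log N}N\ \le\ \epsilon_N(\z_0)\ \le\ (1+\epsilon)\,\frac\kappa\beta\,\frac{\log N}N.$$
\end{thm}

\begin{rem}
The tolerance used in \cite{CCP} is $\kappa\,\E S_1$. Theorem \ref{thm:gap} shows that neither this choice nor any other is $O(1/N)$. It determines the order of $\epsilon_N$, but the constant only up to a factor of two. We have not closed this gap.
\end{rem}

\section{Equilibrium measures and weighted polynomials}\label{sec:poly}

The first lemma is largely classical; compare Deift--Kriecherbauer--McLaughlin \cite{DKM}.

\begin{lem}\label{lem:eq}
Let $d=1$.
\begin{itemize}
\item[\rm(i)] For $\im z>0$,
\begin{equation}\label{loop}
s(z)^2=2\int\frac{W'(y)}{z-y}\,\mu(dy),\qquad \tilde m(z)\re s(z)=\int p_zW'\,d\mu.
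\end{equation}
The measure $\mu$ has a density, which lies in $L^p$ for all $p<\infty$. The function $u$ is $\frac12$--H\"older on $\C$. It is Lipschitz in a complex neighborhood of any real point near which $m$ is bounded.
\item[\rm(ii)] If $V'$ is locally H\"older, then $m$ is continuous everywhere.
\item[\rm(iii)] If $\zeta(x)=0$ and $m$ is continuous at $x$, then $u'(x)=W'(x)$, the limit $\mc T(x)$ exists, and \eqref{master} holds at $x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Push $\mu$ forward by $y\mapsto y+t\phi(y)$ and differentiate the energy at $t=0$. This gives $\int W'\phi\,d\mu=\frac12\iint\frac{\phi(x)-\phi(y)}{x-y}\,d\mu\,d\mu$. The choice $\phi(y)=1/(z-y)$ yields the first identity, and its imaginary part is the second. So $\re s$ is bounded. It is also $O(1/|z|)$ at infinity, and the M.~Riesz theorem gives $m\in L^p$. Since $|\nabla u|=|s|\le C|\im z|^{-1/2}$ by \eqref{loop}, $u$ is $\frac12$--H\"older. Where $\tilde m$ is bounded, so is $|\nabla u|$.

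(ii) By \eqref{loop},
$$(s(x+\ii\eta)-W'(x))^2=W'(x)^2+2\int\frac{W'(y)-W'(x)}{x+\ii\eta-y}\,\mu(dy).$$
The integrand is locally $O(|x-y|^{\alpha-1})$ for some $\alpha>0$, and $m\in L^p$ for all $p$. So the right side extends continuously to $\eta=0$. Finally, $\pi\tilde m$ is the modulus of the imaginary part of its square root.

(iii) As $\eta\downarrow0$, the functions $w\mapsto(u(x+\eta w)-u(x))/\eta$ are Lipschitz on compact sets, with a common constant. Any limit point, minus $\pi m(x)|\im w|$, is harmonic on $\C$, Lipschitz, and even in $\im w$. It therefore equals $a\re w$ for some $a$. Since $u\le W$ on $\R$ with equality at $x$, we get $a=W'(x)$. Thus $u'(x)=W'(x)$ and $s(x+\ii\eta)\to W'(x)-\ii\pi m(x)$. By \eqref{loop},
$$\int\frac{g(y)\,\mu(dy)}{z-y}=\frac{zs(z)-1}2-\frac\beta4s(z)^2.$$
Hence $\mc T(x)=\frac14xV'(x)-\frac\beta4-\frac18V'(x)^2+\frac{\pi^2\beta^2}8m(x)^2$, which is \eqref{master}.
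\end{proof}

For a nonzero polynomial $R$ of degree at most $n$, put $\|R\|:=\sup_\C|R|e^{-nu}$. The next lemma combines the Bernstein--Walsh and Nikolskii inequalities \cite[Chapter III]{ST}.

\begin{lem}\label{lem:nik}
The supremum $\|R\|$ is attained at some $x^*\in\Sigma$. Suppose that $0<\rho\le1/n$ and that $n(u-u(x^*))\le C_0$ on $B(x^*,\rho)$. Then, with $c$ depending only on $C_0$ and $W$,
$$|R(y)|e^{-nW(y)}\ge c\|R\|\qquad\text{for }y\in\R^d,\ |y-x^*|\le c\rho.$$
The choice $\rho=n^{-2}$ is always allowed, with a uniform $C_0$.
\end{lem}

\begin{proof}
The function $\log|R|-nu$ is subharmonic off $\Sigma$ and bounded above at infinity, so its maximum is attained on $\Sigma$. On $B(x^*,\rho)$ we then have $|R|\le e^{C_0}|R(x^*)|$. Cauchy's estimate gives $|R|\ge|R(x^*)|/2$ on $B(x^*,c\rho)$, and there $nW(y)\le nW(x^*)+C=nu(x^*)+C$. The last claim follows from Lemma \ref{lem:eq} if $d=1$, and from $u-u(x^*)\le W-W(x^*)$ if $d=2$.
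\end{proof}

From now on we write
$$P_j(z):=\prod_{k:k\ne j}(z-X^k),\qquad f_j(y):=|P_j(y)|^be^{-bnW(y)}.$$
When the players are not ordered, $f_j/\int f_j$ is the conditional density of $X^j$ given the others.

\begin{lem}\label{lem:crude}
Assume $b+d>2$. There is $R_0$ such that $\max_k|X^k|\le R_0$ is likely. If $Nt_N/\log N\to\infty$, then $\max_k\zeta(X^k)\le t_N$ is likely. For some $\theta>1$,
\begin{equation}\label{crude}
\E\Big(\sum_k\big(|X^k|^2+S_k\big)\Big)^\theta\le N^C.
\end{equation}
\end{lem}

\begin{proof}
The claims do not involve the labels, so we forget the ordering. Apply Lemma \ref{lem:nik} with $\rho=n^{-2}$ to $R=P_j$ and to $R=P_j/(z-X^k)$. In each case we bound $f_j$ above using $\|R\|$, and bound $\int f_j$ below by integrating near $x^*$. This gives
$$\frac{f_j(y)}{\int f_j}\le N^Ce^{-bn\zeta(y)}\min\{1,|y-X^k|^b\}.$$
All claims follow by integration, because $\zeta(y)\ge c\log|y|$ for large $|y|$ and we may choose $\theta>1$ with $2\theta<b+d$.
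\end{proof}

By \eqref{crude} and H\"older's inequality, the complement of a likely event can be ignored in the expectation of any quantity bounded by $N^C(1+\sum_k|X^k|^2+\sum_kS_k)$. The same holds for an event of probability $O(N^{-K})$ with $K$ large enough. We use this without further comment. On the line, (F2), Lemma \ref{lem:crude} and compactness also show that
\begin{equation}\label{location}
\dist(X^i,\Gamma_q)\le\epsilon\ \text{ is likely, for every $\epsilon>0$, whenever }i/N\to q.
\end{equation}

\section{A local law around a ranked player}\label{sec:local}

In this section $d=1$, $b>1$ and $i/N\to q$. Put
$$\xi:=X^i,\qquad s_i(z):=\frac1n\sum_{k:k\ne i}\frac1{z-X^k},\qquad z_L:=\xi+\frac{\ii L}n.$$

\begin{prop}\label{prop:local}
Assume that $m$ is continuous at every point of $\Gamma_q$. There are a constant $C$ and a random variable $\Lambda\ge1$ with $\E e^\Lambda\le C$ such that, for each fixed $L\ge2$ and $\epsilon>0$, it is likely that
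$$|\im s_i(z_L)+\pi m_q|\le\epsilon+C\,\frac{\Lambda+\log L}L.$$
If $m_q>0$, the same bound holds for $|\re s_i(z_L)-W'(\xi)|$.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that, on the $3\delta$--neighborhood of $\Gamma_q$, $m$ is bounded and $m\ge m_q/2$. We work on the likely event that $\dist(\xi,\Gamma_q)\le\delta$ and, if $m_q>0$, that three other players lie within $\delta/4$ of $\xi$. Then $u$ is Lipschitz on $B(\xi,\delta)$. On the upper half of this disc we have $\tilde m\le C$, and also $\tilde m\ge c$ if $m_q>0$. Define
\begin{gather*}
P:=P_i,\qquad h:=\log|P|-nu,\qquad \br z:=2+n|z-\xi|,\qquad \rho(x):=\frac1{n\br x},\\
\mc N(t):=\#\{k\ne i:d_{ik}\le t\},\qquad \Theta:=1+\sup_{t\ge0}\frac{\mc N(t)}{2+nt}.
\end{gather*}
We have
\begin{equation}\label{ureg}
n|u(z)-u(x)|\le C\qquad\text{for }x\in\R,\ |z-x|\le\rho(x).
\end{equation}
Indeed, if $|x-\xi|\le\delta/2$ this is the Lipschitz bound. Otherwise $\rho(x)\le Cn^{-2}$ and it is the H\"older bound.

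\medskip\noindent\emph{Step 1: moving one player.}
For $j\ne i$, let $K_j(y)$ be the number of players other than $i$ and $j$ lying between $\xi$ and $y$. Set
$$\Xi:=\sum_{j:j\ne i}\frac1{\br{X^j}^2}\int_\R\frac{f_j(y)}{f_j(X^j)}\,\frac{n\,dy}{(1+K_j(y))^2},\qquad\Lambda:=\log(3+\Xi).$$
Given $(\x,j,y)$, let $\x'$ be the increasing rearrangement of $\x$ after $x^j$ is replaced by $y$, and let $j'$ be the rank of $y$ in $\x'$. The map $(\x,j,y)\mapsto(\x',j',x^j)$ is a measure preserving involution of $\mc W^N\times\{1,\dots,N\}\times\R$, up to null sets. The factor $f_j(y)/f_j(x^j)$ turns the density \eqref{ensemble} at $\x$ into the density at $\x'$. The point $x^i$ has some rank $i'\in\{i-1,i,i+1\}$ in $\x'$, and $1+K_j(y)=|j'-i'|$. Integrating out the old position $x^j$, we get
$$\E\,\Xi\le\sum_{i'=i-1}^{i+1}\ \sum_{j':j'\ne i'}\frac1{|j'-i'|^2}\int_\R\frac{n\,dt}{(2+n|t|)^2}\le\pi^2.$$
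So $\E e^\Lambda\le C$. The rest of the argument is deterministic.

\medskip\noindent\emph{Step 2: a common level for $h$.}
Let $\mc J$ index the three other players nearest to $\xi$, and let $r$ be the largest of their distances to $\xi$. Put
$$\ell:=2+nr,\qquad R(z):=\frac{P(z)}{\prod_{k\in\mc J}(z-X^k)},\qquad M:=\log\|R\|-3\log n.$$
By the definition of $\|R\|$,
\begin{equation}\label{upper}
h(z)\le M+3\log\br z+3\log\ell\qquad\text{for all }z\in\C.
\end{equation}
For $j\ne i$ let $h_j:=\log|P'(X^j)|-nu(X^j)-\log n$, and write $\Lambda':=\Lambda+\log\Theta+\log\ell$. We claim that
\begin{equation}\label{level}
h_j\ge M-C\Lambda'-4\log\br{X^j}.
\end{equation}

Let $x^*$ be given by Lemma \ref{lem:nik}. By \eqref{ureg}, the lemma applies with $\rho=\rho(x^*)$. Remove from the resulting interval small neighborhoods of the four points $\xi$ and $X^k$, $k\in\mc J$. We obtain a set $I\subset[x^*-1/n,x^*+1/n]$ with $n|I|\ge c/\br{x^*}$, on which $|R|e^{-nW}\ge c\|R\|$ and $n|y-a|\ge c/\br{x^*}$ for each of the four points $a$. If $\br{x^*}\ge4\ell$, the triangle inequality gives $n|y-a|\ge\br{x^*}/2$. So in all cases $n|y-a|\ge c\br{x^*}\ell^{-2}$ on $I$. We also have, for $y\in I$,
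$$n|y-X^j|\le\br{x^*}\br{X^j},\qquad 1+K_j(y)\le C\Theta\br{x^*}.$$
Therefore
$$f_j(y)^{1/b}=|R(y)|e^{-nW(y)}\,\frac{\prod_a|y-a|}{|y-X^j|}\ge c\,e^M\,\frac{\br{x^*}^3}{\ell^8\br{X^j}}\qquad(y\in I).$$
Since $W\ge u$, we also have $f_j(X^j)^{1/b}\le|P'(X^j)|\,d_{ij}\,e^{-nu(X^j)}\le e^{h_j}\br{X^j}$. Keeping only the $j$th term of $\Xi$ and the integral over $I$, we find
$$\Xi\ge c\,e^{b(M-h_j)}\,\br{x^*}^{3b-3}\,\ell^{-8b}\,\Theta^{-2}\,\br{X^j}^{-2b-2}.$$
As $b>1$, this proves \eqref{level}.

\medskip\noindent\emph{Step 3: counting players.}
Let $\bar m(t):=\sup\{\tilde m(w):|w-\xi|\le3t,\ \im w>0\}$. Suppose $\max\{r,1/n\}\le t\le\delta/4$, pick $j\in\mc J$, and put $z=X^j+2\ii t$. For $k\ne i,j$ we have $|z-X^k|\ge d_{jk}$, and $|z-X^k|\ge\sqrt2\,d_{jk}$ if $d_{ik}\le t$. Moreover $u(z)-u(X^j)=\pi\int_0^{2t}\tilde m(X^j+\ii y)\,dy$. Hence
$$h(z)\ge h_j+\log(2nt)+(\mc N(t)-1)\log\sqrt2-2\pi nt\,\bar m(t).$$
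The quantities $\ell$, $\br{X^j}$ and $\br z$ are at most $3(2+nt)$. So \eqref{upper} and \eqref{level} give
$$\mc N(t)\le C\big(nt\,\bar m(t)+\Lambda+\log\Theta+\log(2+nt)\big).$$
This also holds for $1/n\le t<r$, where $\mc N(t)\le2$. Now $\bar m(t)\le C$ for $t\le\delta/4$, while $\mc N$ is nondecreasing and at most $n$. It follows that $\Theta\le C(\Lambda+\log\Theta)$, and so
\begin{equation}\label{count}
\Theta\le C\Lambda,\qquad \mc N(t)\le C\big(nt\,\bar m(t)+\Lambda+\log(2+nt)\big)\quad\text{for }1/n\le t\le\delta/4.
\end{equation}

This settles the case $m_q=0$. Indeed, by \eqref{location} there is $\delta_\epsilon>0$ such that $\bar m(\delta_\epsilon)\le\epsilon$ is likely. With $\eta=L/n$, \eqref{count} gives
$$|\im s_i(z_L)|=\frac1n\int_0^\infty\mc N(t)\,\frac{2\eta t\,dt}{(t^2+\eta^2)^2}\le C\epsilon+C\,\frac{\Lambda+\log L}L+\frac\eta{\delta_\epsilon^2},$$
and $\epsilon$ is arbitrary. From now on assume $m_q>0$.

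\medskip\noindent\emph{Step 4: a lower bound for $h$.}
Let $\nu$ be the uniform probability measure on the interval of radius $5/(nm_q)$ about $\xi$. Then $5\nu\le n\mu$, and the logarithmic potential of $\nu$ is $u^\nu(z)=\log(\br z/n)+O(1)$. Spread each player $j\ne i$ over the vertical segment $I_j:=\{X^j+\ii t:|t|\le\rho(X^j)\}$, and let
$$\Phi(z):=\sum_{j:j\ne i}\ \avg_{w\in I_j}\log|z-w|.$$
For $z\in I_j$, the $k$th term is at least $\log d_{jk}$ if $k\ne j$, and the $j$th term is at least $\log\rho(X^j)-1$. By \eqref{ureg} and \eqref{level},
$$\Phi-nu\ge h_j-\log\br{X^j}-C\ge M-C\Lambda'-5\log\br{X^j}\qquad\text{on }I_j.$$
The function $nu-5u^\nu-\Phi$ is continuous and tends to $-\infty$ at infinity. It is subharmonic off the segments, because $n\mu-5\nu\ge0$. On the segments it is at most $5\log n-M+C\Lambda'$. By the maximum principle this bound holds everywhere, that is,
$$\Phi(z)-nu(z)\ge M-C\Lambda'-5\log\br z\qquad\text{for all }z\in\C.$$
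If $\im z\ge0$, then $\Phi(z)\le\log|P(z+\ii/n)|$. Since $u$ is Lipschitz on $B(\xi,\delta)$, we conclude that
\begin{equation}\label{lower}
h(z)\ge M-C\Lambda'-5\log\br z\qquad\text{for }\im z\ge1/n,\ |z-\xi|\le\delta/2.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Let $2\le L\le\delta n/4$. The function $h$ is harmonic on $B(z_L,L/2n)$, and there $|h-M|\le C(\Lambda'+\log L)$ by \eqref{upper} and \eqref{lower}. Since $|\nabla h|=n|s_i-s|$, the interior gradient estimate and \eqref{count} give
\begin{equation}\label{almost}
|s_i(z_L)-s(z_L)|\le C\,\frac{\Lambda+\log\ell+\log L}L.
\end{equation}

It remains to bound $\ell$. Suppose $\ell\ge4$ and take $L=\sqrt\ell$, which is allowed because $r\le\delta/4$. At most two other players are closer to $\xi$ than $r$, and $\mc N(t)\le C\Lambda nt$ for $t\ge r$. So
$$|\im s_i(z_L)|\le\frac2L+\frac L{n^2}\sum_{k:d_{ik}\ge r}\frac1{d_{ik}^2}\le\frac{C\Lambda}{\sqrt\ell}.$$
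On the other hand $|\im s(z_L)|\ge c$. Now \eqref{almost} gives $\sqrt\ell\le C(\Lambda+\log\ell)$, whence $\ell\le C\Lambda^2$. The term $\log\ell$ can thus be dropped from \eqref{almost}.

Finally, the second identity in \eqref{loop} and $m_q>0$ show that $s(z)\to W'(\gamma^q)-\ii\pi m_q$ as $z\to\gamma^q$. For fixed $L$, the proposition now follows from \eqref{location}.
\end{proof}

\section{Recovering the master equation from the $N$--Nash system}\label{sec:recover}

Fix a smooth compactly supported $\chi:\R\to[0,1]$ equal to $1$ on $[-R_0,R_0]$. Write
$$\hE[G]:=\E[\chi(X^1)\chi(X^N)G],\qquad Q_k:=A_k-W'(X^k).$$
The cutoff equals $1$ on a likely event, and it lets us treat $W'$ as bounded and uniformly continuous.

The $k$th logarithmic derivative of the density \eqref{ensemble} is $bnQ_k$. Let $G$ be smooth on $\mc W^N$. Suppose that, on the support of the cutoff, $|G|^2$ and $|\partial_kG|$ are at most $N^C(1+\sum_jS_j)$. Then
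\begin{equation}\label{ibp}
\hE[GQ_k]=-\frac1{bn}\,\hE[\partial_kG]+o(1),
\end{equation}
uniformly in $k$. There are no boundary terms, because $G$ times the density vanishes at a collision at least like the gap to the power $b-1>0$. The error comes from differentiating the cutoff.

Taking $G=\phi(X^k)$, and approximating a continuous $\phi$ uniformly by smooth functions, we get
\begin{equation}\label{orth}
\hE[\phi(X^k)Q_k]=o(1)\,(1+\hE Q_k^2)\qquad\text{for every continuous }\phi.
\end{equation}
Taking $G=A_k$, for which $\partial_kG=-nS_k$, we get $\hE[A_kQ_k]=\hE S_k/b+o(1)$. Together with \eqref{orth} for $\phi=W'$, this gives
\begin{equation}\label{variance}
\hE Q_k^2=\frac1b\,\hE S_k+o(1)\,(1+\hE S_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iff}, {\rm(a)} implies {\rm(b)}]
Fix $L\ge2$, and put $z=z_L$ and $\eta=L/n$. For $k\ne i$ let
$$a_k:=\frac1{\xi-X^k}-\frac1{z-X^k},\qquad |a_k|=\frac\eta{d_{ik}\,|z-X^k|}.$$
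Introduce
$$Y:=\frac1{n^2}\sum_{k\ne i}\frac1{(z-X^k)^2},\qquad Y':=\frac1{n^2}\sum_{k\ne i}\frac1{(z-X^k)(\xi-X^k)},\qquad Y'':=\frac1n\sum_{k\ne i}a_k\big(W'(X^k)-W'(\xi)\big).$$
Separate the term $1/(n(X^k-\xi))$ from $A_k$, and symmetrize the remaining double sum. This yields
$$\frac1n\sum_{k\ne i}\frac{A_k}{z-X^k}=\frac12\big(s_i(z)^2-Y\big)-Y',\qquad \frac1n\sum_{k\ne i}\frac{A_k}{\xi-X^k}=\frac12(A_i^2-S_i)-S_i.$$
With $G_L:=s_i(z)-W'(\xi)$, it follows that
$$\frac1n\sum_{k\ne i}a_kQ_k=\frac12Q_i^2-\frac12G_L^2-\frac32S_i+\frac12Y+Y'-Y''.$$
By \eqref{ibp}, the left side has $\hE$--expectation $-\hE[S_i-Y]/b+o(1)$. Using \eqref{variance}, we arrive at
\begin{equation}\label{key}
\frac{3(b-1)}b\,\hE S_i=-\hE G_L^2+\hE\Big[\Big(1-\frac2b\Big)Y+2Y'-2Y''\Big]+o(1)\,(1+\hE S_i).
\end{equation}

Let $\omega$ be a bounded modulus of continuity for $W'$ on an interval containing the support of $\chi$. We have $\sum_{k\ne i}\eta^2/|z-X^k|^2=L|\im G_L|$. So the Cauchy--Schwarz inequality gives
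$$|Y|\le\frac{|\im G_L|}L,\qquad |Y'|^2\le S_i\,\frac{|\im G_L|}L,\qquad |Y''|^2\le S_i\Big(\omega(n^{-1/4})^2L|\im G_L|+CL^2n^{-1/2}\Big).$$
For the last bound we split the sum at $d_{ik}=n^{-1/4}$. Proposition \ref{prop:local} gives $\hE(\im G_L)^2\le C$ for large $N$, with $C$ independent of $L$. The real part of \eqref{key} therefore reads
\begin{equation}\label{key2}
\frac{3(b-1)}b\,\hE S_i=\hE(\im G_L)^2-\hE(\re G_L)^2+\big(O(L^{-1/2})+o(1)\big)(1+\hE S_i).
\end{equation}
Here $\hE S_i$ is finite for each $N$. Choosing one large $L$ shows that it is bounded in $N$.

Now let $N\to\infty$ and then $L\to\infty$. By Proposition \ref{prop:local}, $\hE(\im G_L)^2\to\pi^2m_q^2$. If $m_q>0$, then also $\hE(\re G_L)^2\to0$. If $m_q=0$, we simply drop this term and use $S_i\ge0$. In both cases $\E S_i\to\frac{\pi^2b}{3(b-1)}m_q^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
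We have $\partial_iv^{N,i}=g(X^i)-\frac\beta2Q_i$. By \eqref{orth}, \eqref{variance} and \eqref{location},
$$\E(\partial_iv^{N,i})^2=\E\,g(\gamma_N)^2+\frac{\beta^2}{4b}\,\E S_i+o(1).$$
Also $\Delta v^{N,i}=\frac12+\beta nS_i$ and $\E F^{N,i}=\frac18\E\gamma_N^2+C_2\E S_i+o(1)$. Inserting the limit of $\E S_i$ gives items 1, 3 and 4. The Nash system \eqref{nash} then shows that the drift--interaction term equals
$$\Pi_q+\E\Big[\frac{\gamma_N^2}8+\frac{\pi^2\beta^2}8m_q^2-\frac\beta4-\frac12g(\gamma_N)^2\Big]+o(1).$$
By Lemma \ref{lem:eq}(iii), the bracket is $\mc T(\gamma_N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
By Lemma \ref{lem:eq}(ii), $m$ is continuous, and hence so is $q\mapsto m_q$. If the uniform statement failed, it would fail along a subsequence of indices for which $i/N$ converges. This would contradict Theorem \ref{thm:iff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}, {\rm(b)} implies {\rm(a)}]
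We first compute an average over ranks, without using (b). Write $\overline G:=\frac1N\sum_k\hE G_k$, where functions are evaluated at $X^k$. For smooth $\phi$, \eqref{ibp} gives
\begin{equation}\label{avg}
\overline{\phi AQ}=\frac1b\,\overline{\phi S}-\frac1{bn}\,\overline{\phi'A}+o(1).
\end{equation}
Second divided differences give the algebraic identity
$$\sum_k\phi(x^k)(A_k^2-S_k)=\frac1{3n^2}\sum_{j,k,l\text{ distinct}}\phi[x^j,x^k,x^l].$$
For $\phi=1$ the right side vanishes. So \eqref{avg} yields $(1-1/b)\overline S=\overline{W'A}+o(1)\le C\overline S^{1/2}+o(1)$. Thus $\overline S$, $\overline{A^2}$ and $\overline{Q^2}$ are bounded.

Next fix $z$ with $\im z>0$ and take $\phi(y)=1/(z-y)$. Its second divided difference is $\phi(x^j)\phi(x^k)\phi(x^l)$, so $\overline{\phi(A^2-S)}\to s(z)^3/3$ by (F2). Since $A^2=AQ+W'Q+W'^2$, \eqref{avg} and \eqref{orth} give
$$\Big(1-\frac1b\Big)\overline{\phi S}\longrightarrow\int\phi\,W'^2\,d\mu-\frac{s(z)^3}3.$$
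Take imaginary parts and use the second identity in \eqref{loop}. We obtain
\begin{equation}\label{weak}
\Big(1-\frac1b\Big)\lim_{N\to\infty}\overline{p_zS}=\frac{\pi^2}3\tilde m(z)^3+\int p_z\,\big(W'-\re s(z)\big)^2\,d\mu.
\end{equation}

Now assume (b), and fix $x_0\in\Gamma_q$ and $\epsilon>0$. By a diagonal argument, there is $\delta>0$ such that $|\E S_k-a|\le\epsilon$ whenever $|k/N-q|\le2\delta$ and $N$ is large. Write the average over $k$ as an integral over $q'\in(0,1)$, with $k=\lceil q'N\rceil$.

By (F2), it is likely that all players with $|q'-q|>\delta$ stay a fixed distance away from $x_0$. Since $\overline S$ is bounded, they contribute $O_\delta(\im z)$ to $\overline{p_zS}$ when $z$ is near $x_0$. For almost every other $q'$, \eqref{location} allows us to replace $p_z(X^k)$ by $p_z(\gamma^{q'})$. Bounded convergence then gives
$$\lim_{N\to\infty}\overline{p_zS}=(a+O(\epsilon))\,\tilde m(z)+O_\delta(\im z).$$
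By \eqref{loop}, the last integral in \eqref{weak} can only increase if $\re s(z)$ is replaced by $W'(x_0)$. As $W'$ is continuous, this integral is $o(1+\tilde m(z))$ as $z\to x_0$. Since $\epsilon$ is arbitrary,
$$\frac{\pi^2}3\tilde m(z)^3-\Big(1-\frac1b\Big)a\,\tilde m(z)=o\big(1+\tilde m(z)\big)\qquad\text{as }z\to x_0.$$
So $\tilde m$ is bounded near $x_0$ and has at most two limit points there. Its set of limit points is connected, because $\tilde m$ is continuous on half-discs. Hence $\tilde m$ has a finite limit at $x_0$, which is (a).
\end{proof}

\section{The Coulomb Game}\label{sec:coulomb}

Let $V\in C^2(\R^2)$ be confining. For $x\in\Sigma$ and $r\le1$,
$$\int\log^+\frac r{|x-w|}\,\mu(dw)=\avg_{\partial B(x,r)}u-u(x)\le\avg_{\partial B(x,r)}W-W(x)\le Cr^2.$$
Hence $\mu$ has a bounded density. Put
$$\mc N_j(r):=\#\{k\ne j:d_{jk}\le r\},\qquad G_j(r):=\sum_{k:k\ne j}\log^+\frac r{d_{jk}}=\int_0^r\mc N_j(t)\,\frac{dt}t.$$
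Then $G_j(2r)\ge\mc N_j(r)\log2$, and
\begin{equation}\label{SG}
n^2S_j=4\int_0^\infty G_j(r)\,\frac{dr}{r^3}.
\end{equation}

\subsection*{Overcrowding and separation}

\begin{lem}\label{lem:2dlevel}
For each $K$ there is $C_K$ such that, with probability $1-O(N^{-K})$, the following hold for all $j\ne k$ and $r>0$:
\begin{gather}
|Z^j|\le R_0,\qquad d_{jk}\ge N^{-C_K},\qquad \log|P_j(Z^j)|-nu(Z^j)\ge\log\|P_j\|-C_K\log N,\label{2dlevel}\\
G_j(r)\le n\int\log^+\frac r{|Z^j-w|}\,\mu(dw)+C_K\log N.\label{2dG}
\end{gather}
In particular, $\mc N_j(r)\le C(nr^2+\log N)$.
\end{lem}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:crude}. Given the other players, the probability that $|Z^j|\le R_0$ and $f_j(Z^j)\le t\int f_j$ is at most $\pi R_0^2t$. Lemma \ref{lem:nik} gives $\int f_j\ge N^{-C}\|P_j\|^b$, and $f_j\le(|P_j|e^{-nu})^b$. A union bound with $t=N^{-K-1}$ proves the third bound. Finally,
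$$G_j(r)=\avg_{\partial B(Z^j,r)}\log|P_j|-\log|P_j(Z^j)|,$$
and $\log|P_j|\le\log\|P_j\|+nu$. This gives \eqref{2dG}.
\end{proof}

The next lemma is Thoma's argument \cite{Th1}, with a weight on one player.

\begin{lem}\label{lem:iso}
Let $\tau:\R^2\to\R$ be bounded with $|\nabla\tau|\le\sqrt n$, and let $\tP$ be the probability measure proportional to $e^{\tau(z^1)}\mu^N_{\beta,V}$. Then, with $C$ independent of $\tau$,
\begin{equation}\label{iso}
\tE\big[\one_{|Z^1|\le R_0}\,\mc N_1(r)\big]\le Cnr^2\min\{1,\sqrt n\,r\}^b\qquad(0<r\le1).
\end{equation}
If $\tau=0$ and $V(z)=|z|^2/2$, then $\E G_1(r)\le nr^2/(2\beta)$ for all $r$.
\end{lem}

\begin{proof}
Let $f:=e^\tau f_1$. For $|y|\le R_0+1$ and $t\le2$, Jensen's inequality gives
\begin{equation}\label{jensen}
\avg_{\partial B(y,t)}f\ge f(y)\exp\Big\{b\sum_{k\ne1}\log^+\frac t{|y-Z^k|}-Cnt^2-\sqrt n\,t\Big\}.
\end{equation}
Integrating in $y$, we get $\tE[\one_{|Z^1|\le R_0+1}\,e^{bG_1(t)}]\le e^{Cnt^2+\sqrt n\,t}$. By Jensen's inequality again, this proves \eqref{iso} for $r\ge n^{-1/2}$, even with $R_0+1$ in place of $R_0$. When $\tau=0$ and $V=|z|^2/2$, \eqref{jensen} holds for all $y$ and $t$ with error term exactly $bnt^2/(2\beta)$. This gives the last claim.

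Now let $r\le n^{-1/2}$, $|y|\le R_0$ and $|y-Z^k|\le r$. Averaging \eqref{jensen} over $t\in[n^{-1/2},2n^{-1/2}]$ gives
$$f(y)\le C(\sqrt n\,r)^b\,n\int_{B(Z^k,3/\sqrt n)\cap B(0,R_0+1)}f.$$
Integrate over such $y$, sum over $k$, and apply the case already proved at radius $3/\sqrt n$.
\end{proof}

\subsection*{Recovering the master equation from the $N$--Nash system}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Since $|A_j|^2\le nS_j$ and $T_j\le2nS_j$, we may work on the event of Lemma \ref{lem:2dlevel} with $K$ large. Put $r_*:=N^{-1/2-1/(b+2)}$. By \eqref{iso} with $\tau=0$, the pairs with $d_{jk}\le r_*$ contribute at most $Cn^{b/2}r_*^b$ to the expectation of $\sum_jS_j$. Since $\mc N_j(r)\le C(nr^2+\log N)$, the other pairs contribute at most $Cn^{-2}(r_*^{-2}+n)\log N$ to each $S_j$. Both bounds are at most $CN^{-b/(b+2)}\log N$. This proves the first claim.

For fixed $\epsilon>0$, let $I_j(\epsilon):=\frac1n\sum_{k\ne j}d_{jk}^{-1}\one_{d_{jk}\le\epsilon}$. Split the sum at $((\log N)/N)^{1/2}$, and use the Cauchy--Schwarz inequality for the inner part. This gives $I_j(\epsilon)\le C(S_j\log N)^{1/2}+C\epsilon$, and so
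$$\E\max_jI_j(\epsilon)^2\le C\epsilon^2+o(1).$$
The quantity $I_j(\epsilon)$ bounds the contribution of nearby players to $A_j$. The diameter of a circle is at least the length of any chord, so the kernel in $T_j$ is at most $2/(d_{jk}d_{jl})$. The terms of $T_j$ with $\min\{d_{jk},d_{jl}\}\le\epsilon$ therefore contribute at most $4I_j(\epsilon)I_j(2R_0)$. Among the remaining terms, those with $d_{kl}\le\epsilon^2$ contribute at most $2\epsilon^{-2}\max_k\mc N_k(\epsilon^2)/n\le C\epsilon^2+o(1)$. The corresponding parts of $\mc H\mu$ and $T$ are $O(\epsilon)$, because $m$ is bounded.

Remove these parts with continuous cutoffs. The remaining kernels are bounded and continuous. By (F2), their empirical integrals converge to their $\mu$--integrals in probability, uniformly in the base point $z\in B(0,R_0)$. Letting $\epsilon\downarrow0$ proves the second claim. The same truncation shows that $\mc H\mu$ and $T$ are bounded and continuous.

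Finally, the diffusion term equals $-\sigma^2/(2n)$, and $\nabla_iv^{N,i}=(z^i-\beta A_i)/2$, while $\nabla_zU=(z-\beta\mc H\mu)/2$. So the self--interaction term and the state cost converge in $L^1$. The drift--interaction term then converges too, by the Nash system and \eqref{2dmaster}.
\end{proof}

\subsection*{Approximate equilibria}

From now on $V(z)=|z|^2/2$. By (F1), $\mu$ is uniform on the disc of radius $a:=\sqrt\beta$, with density $1/(\pi\beta)$. We have $u=W=\frac{|z|^2}{2\beta}+\log a-\frac12$ on this disc and $u=\log|z|$ outside it. Also
\begin{equation}\label{radial}
W(z)-\log|z|\ge\frac{(|z|-a)^2}{2\beta}.
\end{equation}

\begin{lem}\label{lem:mean}
We have $\E S_1\sim(\log N)/(\beta N)$.
\end{lem}

\begin{proof}
For the upper bound we use \eqref{SG}. By \eqref{iso}, the range $r\le n^{-1/2}$ contributes $O(n)$ in expectation. By the last claim of Lemma \ref{lem:iso}, the range $n^{-1/2}\le r\le1$ contributes at most $(n/\beta)\log n$. The range $r\ge1$ contributes $O(n)$, since there $G_1(r)\le G_1(1)+n\log r$.

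For the lower bound, fix $\epsilon>0$. By Lemma \ref{lem:crude} and \eqref{radial}, it is likely that all players lie in $B(0,a+\epsilon)$. Let $\varphi_t(z):=\frac{2t}\pi e^{-2t|z|^2}$. For $t$ larger than some $t_\epsilon$, the function $\sum_j\varphi_t(\cdot-Z^j)$ has mass at least $(1-\epsilon)N$ in $B(0,a+2\epsilon)$. By the Cauchy--Schwarz inequality,
$$\sum_{j,k}e^{-td_{jk}^2}=\frac\pi t\,\Big\|\sum_j\varphi_t(\cdot-Z^j)\Big\|_{L^2}^2\ge\frac{(1-\epsilon)^2N^2}{t\,(a+2\epsilon)^2}.$$
Subtract the $N$ diagonal terms and integrate over $t_\epsilon\le t\le N$. This gives
$$\sum_{j\ne k}d_{jk}^{-2}\ge\frac{(1-\epsilon)^2N^2}{(a+2\epsilon)^2}\log\frac N{t_\epsilon}-N^2.$$
Exchangeability completes the proof.
\end{proof}

\begin{lem}\label{lem:edge}
Fix $\epsilon\in(0,1/4)$ and let $\ell:=N^{-1/2+\epsilon}$. There is a smooth bounded $\tau$, constant outside a compact set, such that $|\nabla\tau|\le C(\log N)/\ell$ and
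$$\tE S_1\le\Big(\frac1{2\beta}+C\epsilon+o(1)\Big)\frac{\log N}N.$$
The constants do not depend on $\epsilon$.
\end{lem}

\begin{proof}
We first show that, on the event of Lemma \ref{lem:2dlevel} with $K=1$, some player satisfies $|Z^k|\ge a-\ell$. Let
$$H(z):=\sum_{k=1}^N\log|z-Z^k|-Nu(z).$$
Each $P_j$ is monic of degree $n$, so $\|P_j\|\ge1$. By \eqref{2dlevel}, $H\ge-C\log N$ on the circles about the players whose radius is $1/N$ times the separation bound in \eqref{2dlevel}. Outside these circles $H$ is superharmonic, and it vanishes at infinity. So $H\ge-C\log N$ there as well. Suppose that all players were in $B(0,a-\ell)$. Then by \eqref{radial} the mean of $H$ over $|z|=a-\ell/2$ would be at most $-N\ell^2/(8\beta)$. This is impossible for large $N$. By exchangeability,
$$\PP(|Z^1|\ge a-\ell)\ge\frac1{2N}.$$

Fix a large $K$. Choose a smooth $\tau\le0$ with $\tau=0$ for $|z|\ge a-\ell$, with $\tau=-K\log N$ for $|z|\le a-2\ell$, and with $|\nabla\tau|\le2K(\log N)/\ell$. This bound is at most $\sqrt n$ for large $N$. Then $d\tP/d\PP\le2N$ and $\tP(|Z^1|\le a-2\ell)\le2N^{1-K}$. If $K$ is large enough, \eqref{crude} lets us compute $\tE S_1$, up to an error $o(1/N)$, on the event that $|Z^1|\ge a-2\ell$ and the conclusions of Lemma \ref{lem:2dlevel} hold.

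We use \eqref{SG} once more. By \eqref{iso}, the range $r\le\ell$ contributes at most $Cn(1+\epsilon\log N)$ in expectation. Next, $\Sigma$ lies in the union of a half-plane bounded by a line through $Z^1$ and an adjacent strip of width $2\ell$. So \eqref{2dG} gives
$$G_1(r)\le\frac{nr^2}{4\beta}+Cn\ell r+C\log N.$$
The range $\ell\le r\le1$ therefore contributes at most
$$\frac n\beta\log\frac1\ell+Cn\le\frac n{2\beta}\log N+Cn.$$
The range $r\ge1$ contributes $O(n)$, as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The asymptotics of $\E S_1$ are Lemma \ref{lem:mean}. Let player $1$ use the feedback $\phi^{*1}+\alpha$, and let $\mc L^\alpha$ be the resulting generator. The Nash system for $\kappa=0$ gives
$$\mc L^\alpha v^{N,1}+\frac12|\phi^{*1}+\alpha|^2+F^{N,1}=\lambda^N+\frac12|\alpha|^2+\kappa S_1.$$
By It\^o's formula, every admissible stable deviation therefore has cost
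\begin{equation}\label{cost}
J=\lambda^N+\limsup_{t\to\infty}\frac1t\,\E\int_0^t\Big(\frac12|\alpha|^2+\kappa S_1\Big)\,dt'\ \ge\ \lambda^N.
\end{equation}

Now take $\alpha=\frac{\sigma^2}{2n}\nabla\tau(z^1)$, where $\tau$ is either zero or the function of Lemma \ref{lem:edge}. We check admissibility by the Lyapunov argument of \cite{CCP}. We have $\boldsymbol\phi^*=-\nabla\mc V$, where
$$\mc V(\z):=\frac{\|\z\|^2}4-\frac\beta{2n}\sum_{k<l}\log d_{kl}.$$
This function is bounded below, blows up at collisions and at infinity, and satisfies $\Delta\mc V=N$ on $\mc D^N$. By the identity $\sum_k|A_k|^2=\sum_k(S_k+T_k/3)$ of \cite[Section 9]{CCP},
$$\|\nabla\mc V\|^2\ge\frac{\|\z\|^2}4+\frac{\beta^2}4\sum_kS_k-\frac{\beta N}4.$$
Since $\alpha$ is smooth and bounded, $\mc L^\alpha\mc V\le C(N)-\frac12\|\nabla\mc V\|^2$. It\^o's formula now gives a global strong solution in $\mc D^N$ with the required integrability.

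This diffusion is reversible with respect to $\tP$, and it is irreducible because $\mc D^N$ is connected. By the pointwise ergodic theorem for Markov semigroups \cite[Section VIII.7]{DS}, for each $G\in L^1(\tP)$ and almost every $\z_0$,
$$\frac1t\int_0^t\E_{\z_0}G(\Z_{t'})\,dt'\longrightarrow\tE G.$$
The function $G=\mc L^\alpha v^{N,1}$ is integrable, and has mean zero by stationarity. So the deviation is stable. Taking $G=\frac12|\alpha|^2+\kappa S_1$ evaluates \eqref{cost}. For almost every $\z_0$ we conclude that
$$\kappa\big(\E S_1-\tE S_1\big)-\frac12\sup|\alpha|^2\ \le\ \epsilon_N(\z_0)\ \le\ \kappa\,\E S_1.$$
Here $\sup|\alpha|^2\le C(\log N)^2/(N\ell)^2=o(1/N)$. The theorem follows from Lemmas \ref{lem:mean} and \ref{lem:edge}, since $\epsilon$ in the latter is arbitrary.
\end{proof}

\end{document}
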